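\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}\newcommand{\E}{\mathbb E}\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathbb U}\newcommand{\G}{\mathbb G}\newcommand{\M}{\mathbb M}
\newcommand{\D}{\mathbb D}\newcommand{\C}{\mathcal C}\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\pa}{\partial}
\newcommand{\bj}{\mathbf j}\newcommand{\bu}{\mathbf u}\newcommand{\br}{\mathbf r}

\begin{document}

\title[Finite order invariants of planar curves]{Finite order invariants of planar curves with values in any abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
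For every $n$ we construct an order $n$ invariant of planar curves which is universal for all abelian groups. On curves of Whitney number $m$, its group of values has an element of prime order $\ell$ if and only if $n\ge2$ and $\ell$ divides $m$.
\end{abstract}

\maketitle

\section{Introduction}

A generic regular homotopy of an immersed circle in the plane passes through finitely many tangencies and triple points. By counting these events V.~I.~Arnold \cite{A} obtained his invariants $J^+,J^-,St$, and iterating the corresponding differences gives the notion of an invariant of order $n$. Kazarian \cite{K} determined the order 1 invariants which ignore tangencies. Building on this, Nowik \cite{N1} showed that the order 1 invariants with values in vector spaces over $\Q$ are the linear images of one invariant $\widehat F$, essentially a sum over double points. Order 1 invariants on other surfaces are studied in \cite{N2},\cite{T}. Higher order invariants given by sums over sets of double points appear in \cite{P},\cite{I}, and the theory for curves without triple points in \cite{V},\cite{M}.

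Here we remove both restrictions in Nowik's theorem: the order is arbitrary, and so is the abelian group of values. Our universal invariant is a sum over sets of double points, computed after the curve is cut open. It rests on a formula valid on every surface, the analogue for curves of Goussarov's theorem on long knots \cite{GPV}. Arbitrary coefficients bring new invariants. Already in order 1, $\widehat F$ misses some $\Z/\ell$ valued invariants for every prime $\ell$. From order 2 on there is torsion, which rational invariants cannot see, and we find exactly for which primes and Whitney numbers it occurs.

Section \ref{state} contains the definitions and results. In Section \ref{abs} we relate an abstract universal invariant to the homology of a stratified space. The main result is proved in Section \ref{prf}, using an estimate on the strata established in Section \ref{str}. Section \ref{one} treats order 1. Torsion is constructed in Section \ref{tor}, and excluded in the remaining cases in Section \ref{circ}.

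\section{Definitions and statement of results}\label{state}

A \emph{curve} is an immersion $c:\R/2\pi\Z\to\R^2=\mathbb C$. Let $\Sigma$ be a connected surface with nonempty boundary, not necessarily compact or orientable. A \emph{tangle} is an immersion of finitely many ordered intervals in $\Sigma$, taking interior to interior, with prescribed distinct endpoints on $\pa\Sigma$ and prescribed velocities there, transverse to $\pa\Sigma$. The following definitions apply to both curves and tangles.

A point $p$ is \emph{off}, \emph{simple} or \emph{double} for $c$ if $c$ misses it, passes through it exactly once, or passes through it exactly twice and transversally. In these three cases $c$ is \emph{stable at} $p$. Let $\C_n$ be the space of those $c$ which are stable except at $n$ points, each of which is a first order tangency of two branches or a triple point with pairwise transverse branches. Each such singularity has a positive and a negative resolution \cite{A}. An \emph{invariant} is a locally constant function $f:\C_0\to W$, where $W$ is any abelian group. It is \emph{of order} $n$ if for every $c\in\C_{n+1}$ its alternating sum over the $2^{n+1}$ resolutions of $c$ vanishes.

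\begin{dfn}
An order $n$ invariant $\widehat f:\C_0\to\widehat W$ is \emph{universal} if every order $n$ invariant, with values in any abelian group $W$, equals $\phi\circ\widehat f$ for exactly one homomorphism $\phi:\widehat W\to W$.
\end{dfn}

Consider the space of pairs $(c;A)$, where $A$ is a set of $k$ double points of $c$, and $c$ is arbitrary elsewhere. Let $[c;A]$ be the component of $(c;A)$, and let $\X_k$ be the free abelian group on these components. So $[c;A]$ records the \emph{exterior arcs}, into which $A$ cuts $c$, up to regular homotopy in the complement of $A$ and ambient isotopy. For $c\in\C_0$ put
$$F_k(c)=\sum_{|A|=k}[c;A]\in\X_k .$$

Now consider tangles. Let $\E_k$ be the free abelian group on the components $[c;A,q]$ of the space of triples in which $|A|=k$ and $q$ is a simple interior point. Define $\pa:\X_{k+1}\to\E_k$ and $\epsilon:\X_k\to\E_k$ by
\begin{align*}
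\pa[c;A]&=\sum_{v\in A}\ \sum_{\text{branches at }v}\big([c;A-v,q^+]-[c;A-v,q^-]\big),\\
\epsilon[c;A]&=\sum_{\text{exterior arcs}}\big([c;A,q_{\rm end}]-[c;A,q_{\rm start}]\big).
\end{align*}
Here $q^-,q^+$ lie on the branch just before and just after $v$, and $q_{\rm start},q_{\rm end}$ lie near the two ends of the arc. As $q$ runs along an exterior arc of $c\in\C_0$, the class $[c;A,q]$ changes only at double points. Adding up these changes gives $\pa F_{k+1}(c)=\epsilon F_k(c)$. Hence $(F_0,\dots,F_n)$ takes its values in
$$\K_n=\{(x_0,\dots,x_n)\in\X_0\oplus\dots\oplus\X_n:\ \pa x_{k+1}=\epsilon x_k\ \text{ for } 0\le k<n\}.$$

\begin{thm}\label{tang}
\begin{enumerate}
\item For any $\Sigma$ and $W$, the order $n$ invariants of tangles are precisely the functions $f(c)=\sum_{|A|\le n}\phi[c;A]$, where $\phi$ is a $W$ valued function on the classes $[c;A]$.
\item If $\Sigma$ is simply connected, then $(F_0,\dots,F_n):\C_0\to\K_n$ is a universal order $n$ invariant of tangles.
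\end{enumerate}
\end{thm}

A generic closed curve on any connected surface is isotopic to one meeting a given disc in a given diameter, and so becomes a tangle. Thus (1) also gives a formula for every finite order invariant of closed curves on every surface.

Call a planar curve $c$ \emph{based} if its part in $\{\operatorname{Re}z\ge1\}$ is the half circle $|z-1|=1$, traversed once in either direction. Call it \emph{doubly based} if both $c$ and $-c$ are based. Deleting the half circles, we regard these curves as tangles in a half plane and in a strip. Let $\K'_n$ and $\K''_n$ be the corresponding groups $\K_n$, summed over the directions of the half circles. The maps $\kappa_1(c)=c$ and $\kappa_2(c)=-c$ commute with $\pa$ and $\epsilon$, and so induce maps $\K''_n\to\K'_n$. Put
$$\U_n=\K'_n\,/\,(\kappa_1-\kappa_2)\K''_n .$$
For a curve $c\in\C_0$ choose a based curve $c'$ isotopic to $c$, and let $\widehat F_n(c)\in\U_n$ be the class of $(F_0(c'),\dots,F_n(c'))$, with $c'$ regarded as a tangle. Our main result is:

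\begin{thm}\label{main}
For every $n$, $\widehat F_n:\C_0\to\U_n$ is well defined, and is a universal order $n$ invariant of planar curves.
\end{thm}

All these groups split according to the Whitney number $m$, which we write as a superscript. The invariants $F_k$ of \emph{closed} curves need no base point. We will see that $F_k$ is of order $k$, so they induce a homomorphism $\Phi:\U^m_n\to\X^m_0\oplus\dots\oplus\X^m_n$.

\begin{thm}\label{torsion}
For a prime $\ell$, the group $\U^m_n$ has an element of order $\ell$ if and only if $n\ge2$ and $\ell\mid m$. More precisely:
\begin{enumerate}
\item If $n\le1$, then $\Phi$ is injective.
\item If $n\ge2$ and $d\ge2$ divides $m$, then $\U^m_n$ contains an infinite direct sum of copies of $\Z/d$.
\item If $\ell\nmid m$, then $\Phi$ is injective after localization at $\ell$.
\end{enumerate}
\end{thm}

Since $\Phi$ kills torsion, (2) shows that Theorem \ref{tang}(1) is false for closed planar curves in every order $n\ge2$, so the curve has to be cut. For $m\ne0$, (3) shows that $\ker\Phi$ is exactly the torsion subgroup. We do not determine the isomorphism type of this subgroup.

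In order 1 the base point can be dropped. By \cite[Lemmas 3.2, 4.2]{N1}, $\X_1^m$ has as basis the symbols $X^{a,b}_{k,l}$ with $k,l$ odd and $a+b-k-l=m$, and $F_1$ is the invariant $F$ of that paper. We need only the lower indices, which are due to Kazarian. Number the branches at a double point $v$ so that their velocities form a positive basis. Then $\pi k$ and $\pi l$ are the variations of $\arg(c-v)-\arg c'$ along the exterior arcs leaving $v$ on the first and second branch. Let $\D=\bigoplus_{j\in\Z}\Z/j\Z$, with generators $\tau_j$, and define $\Theta:\X^m_1\to\D$ by
$$\Theta(X^{a,b}_{k,l})=\tfrac{l+1}2\,\tau_{j+1}-l\,\tau_j+\tfrac{l-1}2\,\tau_{j-1},\qquad j=\tfrac{k+l}2 .$$

\begin{thm}\label{ord1}
The map $\Theta$ is onto. On curves of Whitney number $m$, the map $c\mapsto(1,F_1(c))$ is a universal order 1 invariant with values in the free abelian group $\{(r,x)\in\Z\oplus\X^m_1:\ \Theta(x)=r\,\tau_{-m}\}$.
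\end{thm}

Over $\Q$ only $\tau_0$ survives, and we recover \cite[Theorem 4.4]{N1}. Each other summand $\Z/j\Z$ gives a congruence satisfied by $F$.

\section{An abstract universal invariant}\label{abs}

Let $\M$ be the free abelian group on the components of $\C_0$. Let $I_n\subseteq\M$ be generated by the alternating sums of the resolutions of the elements of $\C_n$. By definition, the natural map $\C_0\to\M/I_{n+1}$ is a universal order $n$ invariant. Put $\G_n=I_n/I_{n+1}$.

\begin{lemma}\label{box}
Let $U_1,\dots,U_n$ be disjoint discs. Consider $2^n$ elements of $\C_0$ which coincide outside the discs, and are obtained by choosing in each $U_i$ one of two tangles, regularly homotopic in $U_i$. Let $x$ be their alternating sum.
\begin{enumerate}
\item $x\in I_n$, and its class in $\G_n$ is unchanged by regular homotopy in the complement of the discs.
\item Only sets $A$ meeting every $U_i$ contribute to $F_k(x)$. In particular $F_k$ is of order $k$.
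\end{enumerate}
\end{lemma}

\begin{proof}
Break generic regular homotopies in the discs into steps crossing one singularity each. This writes $x$ as a signed sum of generators of $I_n$, and a singularity crossed outside the discs changes each of them by an element of $I_{n+1}$. If $A$ misses $U_i$, then $[c;A]$ does not depend on the choice in $U_i$, so these terms cancel in pairs.
\end{proof}

We now describe $\G_n$ homologically, for $n\ge1$. Immersions are taken in a high Sobolev class, so that they form a Hilbert manifold. For closed curves we fix $m$, and equip $c$ with a continuous branch $\theta:\R\to\R$ of $\arg c'$. This changes none of our sets of components, since a full rotation of the plane joins $\theta$ to $\theta+2\pi$.

Let $X$ be the space of pairs $(c,P)$, where $P$ is an unordered set of $n$ interior points of the surface. Let $Z\subseteq X$ be the closed set where $c$ is unstable at every point of $P$. In the vector bundle over $X$ of functions $h:P\to\R$, consider the open set
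$$Y=\{(c,P,h):\ h(p)<0\text{ whenever $c$ is unstable at }p\}.$$
Let $L\subseteq Y$ be the closed set where $h\le0$. Let $L^0\subseteq L$ be the closed set where $h=0$ and all points of $P$ are double.

All homology has coefficients in the orientation system $\OO$ of the bundle $\bigoplus_{p\in P}(T_p\oplus\R)$, where $T_p$ is the tangent plane. For a locally closed set $S$ write $H_*\la S\ra=H_*(V,V-S;\OO)$, where $V$ is an open set in which $S$ is closed. A closed subset $S'\subseteq S$ gives an exact sequence
\begin{equation}\label{les}
\cdots\to H_j\la S-S'\ra\to H_j\la S\ra\to H_j\la S'\ra\to H_{j-1}\la S-S'\ra\to\cdots
\end{equation}
The normal bundle of $L^0$ is $\bigoplus(T_p\oplus\R)$, so the Thom isomorphism gives $H_{3n}\la L^0\ra=\X_n$. Let $\mu:H_{3n}\la L\ra\to\X_n$ be the resulting map.

\begin{prop}\label{hom}
$H_j\la L\ra=0$ for $j<3n$, and there is an epimorphism $\lambda:H_{3n}\la L\ra\to\G_n$ with $F_n\circ\lambda=\mu$.
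\end{prop}

\begin{proof}
The fibers of $Y\to X$ are convex. Each fiber of $Y-L\to X-Z$ is the product of a convex set with the complement of a closed orthant in some $\R^k$, $k\ge1$, and so is contractible. Both maps are projections of open subsets of vector bundles, hence microfibrations, and a microfibration with contractible fibers is a weak equivalence \cite[Lemma 2.2]{W}. So $H_*\la L\ra=H_*\la Z\ra$.

Let $Z^0\subseteq Z$ be the set where each point of $P$ is a first order tangency or a transverse triple point. Let $Z^1$ be the set where this holds with one exception, the exceptional point being a second order tangency, a triple point with exactly one pair of branches tangent (to first order), or a transverse quadruple point. These are submanifolds of codimension $3n$ and $3n+1$. The rest of $Z$ is closed, and is covered by countably many submanifolds of codimension at least $3n+2$. By general position, $H_j\la Z\ra=0$ for $j<3n$, and $H_{3n}\la Z\ra$ is the quotient of $H_{3n}\la Z^0\ra$ by the boundaries of normal discs of $Z^1$.

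Let $c\in\C_n$, and let $U_i$ be small discs about its singular points. A normal disc of $Z^0$ is $\prod_i(U_i\times[-1,1])$, where $p_i$ ranges over $U_i$ and $t_i\in[-1,1]$ resolves the $i$th singularity, positively for $t_i>0$. Hence $H_{3n}\la Z^0\ra$ is free on the components of $Z^0$. Send the component of $c$ to the alternating sum of its resolutions. This is well defined in $\G_n$, since a generic path in $Z^0$ projects into $\C_n\cup\C_{n+1}$, and it is onto.

A normal disc of $Z^1$ has the same form, with the interval at the exceptional point replaced by a 2-disc $\Delta$ of local deformations. Its boundary meets $Z^0$ once for each singularity crossed by the loop $\pa\Delta$, with the sign of the crossing. As $\pa\Delta$ is closed, the corresponding sum in $\G_n$ telescopes to $0$. This defines $\lambda$.

To compute $\mu$, lift the normal disc of $Z^0$ to $Y$ as follows. Take a smaller disc $U'_i$ containing all the double points arising in $U_i$. Let $h(p_i)$ be a function of $(p_i,t_i)$ which is negative inside $U'_i\times[-\frac12,\frac12]$ and positive outside it. The lifted disc meets $L^0$ where all $t_i=\pm\frac12$ and all $p_i$ are double, with sign $\prod_i\operatorname{sign}t_i$. By Lemma \ref{box}(2), $\mu=F_n\circ\lambda$.
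\end{proof}

\section{Proof of main result}\label{prf}

For $(c,P,h)\in L$, call $p\in P$ \emph{free} if $h(p)<0$. From now on the words off, simple and double refer only to the points of $P$ with $h(p)=0$. Let $\sigma_{u,a,b}\subseteq L$ be the \emph{stratum} with $u$ free, $a$ off and $b$ simple points, the others being double. It is a submanifold of $Y$ of codimension $3n-3u-2a-b$, and its closure in $L$ adds only points of strata of larger codimension. Note that $L^0=\sigma_{0,0,0}$. The following is proved in Section \ref{str}.

\begin{prop}\label{cd}
\begin{enumerate}
\item Each component of $\sigma_{u,a,b}$ is aspherical. The cohomological dimension of its fundamental group is at most $u+a$ for tangles, and at most $u+a+1$ for closed curves.
\item For tangles in a simply connected surface, the components of $\sigma_{0,1,0}$ are simply connected.
\end{enumerate}
\end{prop}

By the Thom isomorphism, $H_*\la\sigma_{u,a,b}\ra$ therefore vanishes above the degree
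\begin{equation}\label{top}
3n-2u-a-b\ \text{ for tangles},\qquad 3n+1-2u-a-b\ \text{ for closed curves}.
\end{equation}
In that degree it is free, being a subgroup of a free group of chains. By \eqref{les}, if this bound is at most $N$ for every stratum in a locally closed union $S$ of strata, then $H_j\la S\ra=0$ for $j>N$ and $H_N\la S\ra$ is free.

\begin{proof}[Proof of Theorem \ref{tang}]
Clearly $F_0:\G_0\to\X_0$ is an isomorphism. Let $n\ge1$ and $R=L-L^0$. By \eqref{top}, $H_{3n}\la R\ra=0$ and $H_{3n-1}\la R\ra$ is free. So in the exact sequence
$$0\to H_{3n}\la L\ra\xrightarrow{\ \mu\ }\X_n\to H_{3n-1}\la R\ra$$
the map $\mu$ is a split injection. By Proposition \ref{hom}, $\lambda$ is an isomorphism and $F_n:\G_n\to\X_n$ is a split injection. Given $f$ of order $n$, there is thus $\phi_n:\X_n\to W$ with $f=\phi_n\circ F_n$ on $\G_n$. Then $f-\phi_n\circ F_n$ is of order $n-1$. Induction and Lemma \ref{box}(2) prove (1).

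Now let $\Sigma$ be simply connected, and put $L^1=\sigma_{0,0,1}$, which is closed in $R$. By \eqref{top} and Proposition \ref{cd}(2), $H_{3n-1}\la R-L^1\ra=0$. So the image of $\mu$ is the kernel of the boundary map $\X_n\to H_{3n-1}\la L^1\ra$. The direction of $c$ at the simple point identifies the normal orientation system of $L^1$ with $\OO$, so $H_{3n-1}\la L^1\ra=\E_{n-1}$. The boundary of a normal disc of $L^0$ meets $L^1$ where one point has moved from its double point $v$ along one of the four half branches at $v$. Incoming and outgoing half branches have opposite signs, so the boundary map is $\pm\pa$. Thus $F_n$ maps $\G_n$ isomorphically onto $\ker\pa$.

Filter $\M/I_{n+1}$ by the $I_k$, and $\K_n$ by the conditions $x_0=\dots=x_{k-1}=0$. For $k\ge1$ these conditions force $\pa x_k=0$. So $(F_0,\dots,F_n)$ induces isomorphisms on the successive quotients, and is an isomorphism $\M/I_{n+1}\to\K_n$.
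\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use primes for based and double primes for doubly based curves. Up to isotopy through based curves, a based curve is determined by the closed curve together with the edge containing the half circle. The edges which occur are those on the unbounded region, and any two of them can be pulled out at the same time to give a doubly based curve. Hence $\M=\M'/(\kappa_1-\kappa_2)\M''$. Every element of $\C_{n+1}$ is also isotopic to a based one, so $I_{n+1}$ is the image of $I'_{n+1}$. By Theorem \ref{tang}(2), $(F_0,\dots,F_n)$ identifies $\M'/I'_{n+1}$ with $\K'_n$ and maps $\M''$ onto $\K''_n$. It commutes with $\kappa_1,\kappa_2$, so it induces an isomorphism $\M/I_{n+1}\to\U_n$, which takes $c$ to $\widehat F_n(c)$.
\end{proof}

\section{The strata}\label{str}

We use two classical facts. By Smale's theorem \cite{S}, the space of immersed arcs in a surface, with given ends and end velocities, is weakly equivalent to the corresponding space of paths in the unit tangent bundle. For a surface which is not closed this bundle is aspherical, so the components of the space of arcs are weakly contractible. Second, a configuration space of $k$ points in an open surface is aspherical of cohomological dimension at most $k$. Indeed, its fundamental group is torsion free and has a subgroup of finite index which is an iterated extension of $k$ free groups; see \cite[VIII.2, VIII.3]{B}.

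\begin{proof}[Proof of Proposition \ref{cd}(1)]
Let $\sigma=\sigma_{u,a,b}$. A \emph{passage} is a time at which $c$ visits a simple or double point of $P$.

Suppose first that $c$ is closed and there are no passages, so that $u+a=n$. Then $\sigma$ fibers over a configuration space of $n$ points. By Smale's theorem, and since the space of functions $\theta$ is convex, the fiber is weakly equivalent to the free loop space of the complement of the off points. Its components are aspherical with free fundamental groups, which gives the bound $n+1$.

In all other cases, record $P$ with the kind of each point, the passages with the points visited, and the velocities at the passages. For closed curves record also the values of $\theta$ there. These records form a finite dimensional aspherical manifold $\beta$. Using diffeomorphisms of source and target we see that $\sigma\to\beta$ is a fiber bundle. Replace each point which is not free by a boundary circle. The fiber is then weakly equivalent to a union of components of a product of spaces of immersed arcs, one for each exterior arc. Collapsing the components of the fibers gives a weak equivalence
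\begin{equation}\label{cover}
\sigma\to\bar\sigma,\qquad\text{where $\bar\sigma$ is a covering space of }\beta .
\end{equation}
Forgetting the free and off points is a fibration $\beta\to\beta_0$, whose fiber is a configuration space of $u+a$ points in an open surface. It remains to show that the image of $\pi_1\sigma$ in $\pi_1\beta_0$ is trivial for tangles, and embeds in $\Z$ for closed curves.

For a tangle, number the simple and double points $p_1,p_2,\dots$ in the order of their first visits, and let $v_i$ be the direction of $c$ at the first visit to $p_i$. The passages keep their order, and the second velocity at a double point is transverse to the first. So an element of $\pi_1\beta_0$ is determined by the framed pure braid traced by the $(p_i,v_i)$. Take a loop in $\sigma$. Assume by induction, using homotopy lifting, that $p_1,\dots,p_{i-1}$ and the velocities at them are stationary. The exterior arc $\alpha_i$ which first arrives at $p_i$ starts at one of these points or at an endpoint, and its interior avoids these points. Its lift to the unit tangent bundle of $\Sigma-\{p_1,\dots,p_{i-1}\}$ therefore contracts the loop traced by $(p_i,v_i)$. This completes the induction, so the framed braid is trivial.

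For a closed curve, the passages form a periodic sequence in $\R$, which a loop in $\beta_0$ shifts by some number of places. This is a homomorphism to $\Z$. If a loop in $\sigma$ has zero shift, then $\theta$ at a chosen passage returns to its value, so $(p_1,v_1)$ traces a trivial loop in the unit tangent bundle of the plane. Starting from this passage, the same induction shows that the loop is trivial in $\beta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cd}(2)]
Let $p$ be the off point, and let $\Pi=\pi_1(\Sigma-\{p_1,\dots,p_{n-1}\},p)$, a free group on meridians $x_1,\dots,x_{n-1}$. By the above, we may assume that the $p_i$ and their velocities are stationary along a given loop in $\sigma_{0,1,0}$, and the class of the loop is determined by the class $\gamma\in\Pi$ traced by $p$. Using intersection numbers in the universal cover, put
$$D_i(\gamma)=\sum_{g\in\Pi}(\tilde\gamma\cdot g\tilde\alpha_i)\,g\in\Z\Pi .$$
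Along our loop $p$ never meets the moving arc $\alpha_i$. In the contractible universal cover the motion of $g\tilde\alpha_i$ can be contracted with its ends fixed. Hence $D_i(\gamma)=0$ for all $i$.

On all of $\Pi$ we have $D_i(\gamma\gamma')=D_i(\gamma)+\gamma D_i(\gamma')$. So $\gamma-1\mapsto(D_i(\gamma))_i$ defines a $\Z\Pi$-linear map on the augmentation ideal $J$, which is free on the $x_j-1$. Modulo $J$ its matrix consists of the intersection numbers $x_j\cdot\alpha_i$, and is triangular with diagonal entries $\pm1$. The matrix is therefore invertible modulo every $J^r$. For a free group $\bigcap_rJ^r=0$, so the map is injective and $\gamma=1$.
\end{proof}

\section{Order one}\label{one}

From now on all curves are closed, of Whitney number $m$. The circle $\R/2\pi\Z$ acts on $X$ and $Y$, preserving the strata, by
\begin{equation}\label{act}
c(t)\mapsto e^{-im\alpha}c(t+\alpha),\qquad\theta(t)\mapsto\theta(t+\alpha)-m\alpha,\qquad p\mapsto e^{-im\alpha}p .
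\end{equation}

\begin{proof}[Proof of Theorem \ref{ord1}]
Let $n=1$ and $R=L-L^0$. The stratum where $p$ is free is open in $Y$ and weakly contractible. Its complement $R'$ in $R$ is a hypersurface, so $H_j\la R\ra=H_{j-1}(R')$ for $j\ge2$. Here $R'$ is the space of $(c,p)$ with $p$ off or simple.

Let $\Omega_j$ be the chamber of $R'$ where $c$ winds $m+j$ times around $p$. By Section \ref{str} it is weakly equivalent to a circle, with a generator $\tau_j$ on which $\arg(c(0)-p)$ has degree 1. An orbit of \eqref{act} represents $j\tau_j$. The wall between $\Omega_j$ and $\Omega_{j+1}$ is connected, by Smale's theorem. It is aspherical, the shift embeds its fundamental group in $\Z$, and an orbit has shift $\pm1$. So it is weakly equivalent to an orbit. In the Mayer--Vietoris sequence this orbit maps to $(j+1)\tau_{j+1}-j\tau_j$. These elements are independent, and span the same subgroup as the $j\tau_j$. Hence $H_2(R')=0$ and $H_1(R')=\D$. By \eqref{les} and Proposition \ref{hom} we get an exact sequence
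\begin{equation}\label{ses}
0\to\G^m_1\xrightarrow{\ F_1\ }\X^m_1\to\D\to0,
\end{equation}
in which $[c;v]$ maps to the loop where $p$ runs counterclockwise around $v$.

We check that this map is $\Theta$. Let $\psi=\arg(c(t)-p)-\theta(t)$. On a wall, with $t$ the passage, $\psi\equiv\mp\pi/2$ modulo $2\pi$, according as $p$ arrives from the left or the right. For a path through $\Omega_j$ from wall to wall, let $t$ move from the initial to the final passage, and take the change in the integer nearest to $\psi/2\pi$. This is well defined modulo $j$, additive, homotopy invariant, and equal to 1 on $\tau_j$. So it computes the coefficient of $\tau_j$.

Let $[c;v]=X^{a,b}_{k,l}$. For a quadrant at $v$, put $s_i=1$ if it lies to the left of the $i$th branch, and $s_i=-1$ otherwise. For $p$ in this quadrant, $\psi$ changes by $\pi s_i$ along the $i$th branch, so the quadrant lies in $\Omega_{(k+l+s_1+s_2)/2}$. Move $p$ from the second branch to the first, while $t$ runs along the exterior arc leaving on the second branch. Then $\psi$ goes from $-s_2\pi/2$ to $\pi l+s_1\pi/2$, which contributes $(l+s_1)/2$. The counterclockwise loop crosses the quadrant in this direction exactly when $s_1s_2=1$. Its class is therefore
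$$\sum_{s_1,s_2=\pm1}s_1s_2\,\tfrac{l+s_1}2\,\tau_{(k+l+s_1+s_2)/2}=\Theta(X^{a,b}_{k,l}).$$

For $c\in\C_0$, the sum of the small loops around all double points is homologous to a large circle around $c$. So $\Theta(F_1(c))=\tau_{-m}$. Since $\G^m_0=\Z$, the theorem follows from \eqref{ses}.
\end{proof}

This also proves Theorem \ref{torsion}(1). For any prime $\ell$ the group $\D$ has $\ell$-torsion, so by \eqref{ses} some $x\in\G^m_1$ is not divisible by $\ell$ although $F_1(x)$ is. As $\G^m_1$ is a direct summand of $\U^m_1$, some $\Z/\ell$ valued order 1 invariant is nonzero on $x$, and it does not factor linearly through Nowik's $\widehat F$.

\section{Torsion invariants}\label{tor}

In this section we prove Theorem \ref{torsion}(2). Fix $n\ge2$, a divisor $d\ge2$ of $m$, and an integer $N\ge0$. Put $e_k=d(N+k)$ for $1\le k\le n$, and
$$\bj=(e_1-m,\dots,e_n-m),\quad\Lambda=\Z^n/\Z\bj,\quad\bu=(1,\dots,1),\quad\br=-\bj/d .$$
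The first two coordinates of $\bu$ and $\br$ form a matrix of determinant $\pm1$. So $\Lambda\cong\Z\oplus\Z/d\oplus\Z^{n-2}$, with the first two summands generated by $\bu$ and $\br$.

\begin{lemma}\label{chi}
Consider the space of triples $(c,q,p)$, where $q=c(t)$ is a simple point, and $p$ is a point around which $c$ has nonzero winding number. On this space the angle $\arg(q-p)-\arg c'(t)$ has a continuous real valued branch $\chi$.
\end{lemma}

\begin{proof}
Suppose the angle has degree $k\ne0$ on a loop. Applying similarities, we may keep $q$ and $p$ fixed, and then the velocity at $q$ makes $-k$ turns. Replace $q$ by a boundary circle $x$. The class of the exterior arc, closed up along $x$, commutes with $x^k$ in the free group $\pi_1(\R^2-\{q,p\})$. So it is a power of $x$, and the winding number around $p$ is $0$, a contradiction.
\end{proof}

Let $C_*$ be the homogeneous bar complex of $\Lambda$, so $C_k$ is free on the tuples $(x_0,\dots,x_k)\in\Lambda^{k+1}$. Write $*$ for concatenation of tuples. It satisfies the Leibniz rule in the augmented complex, which is acyclic. Let $\bar C_*$ be the quotient of $C_*$ by translations, and put $W=\bar C_{2n}/\pa\bar C_{2n+1}$. This group contains $H_{2n}(\Lambda)$ as a direct summand.

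Let $c\in\C_0$, and let $R_1,\dots,R_n$ be complementary regions of $c$ with winding numbers $e_1,\dots,e_n$. They are distinct open discs. Choose branches $\psi_k$ of $\arg(c(t)-p_k)-\arg c'(t)$, continuous in $(t,p_k)\in\R\times R_k$. For an edge $\eta$ of $R_i$ and a point $c(t)\in\eta$, put
$$\nu_k=\frac{\psi_k(t,p_k)-\chi(c,c(t),p_k)}{2\pi}\in\Z\qquad(k\ne i).$$
Let $\nu_i$ be the integer nearest to $\psi_i(t,p_i)/2\pi$ as $p_i$ tends to $c(t)$ along the normal. By continuity these integers do not depend on the $p_k$ or on the point of $\eta$, and replacing $t$ by $t+2\pi$ adds $\bj$. So
$$\nu(\eta)=(\nu_1,\dots,\nu_n)-\xi_i\in\Lambda$$
is well defined, where $\xi_1,\dots,\xi_n\in\Lambda$ are constants to be chosen below. Going counterclockwise around $R_i$, form the 1-cycle $z_i=\sum(\nu(\eta),\nu(\eta'))$, with one term for each corner of $R_i$, leading from $\eta$ to $\eta'$.

The cycle $z_1*\dots*z_n$ bounds a chain in $C_{2n}$, for instance $(0)*z_1*\dots*z_n$, and all such chains have the same class in $W$. Other branches $\psi_k$ translate all labels by one element of $\Lambda$, and so give the same class. Let $T(c)\in W$ be the sum of these classes over all choices of $R_1,\dots,R_n$. Then $T$ is an invariant of closed curves.

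\begin{lemma}\label{Tord}
On based curves, regarded as tangles, $T(c)=\sum_{|A|\le n}\phi[c;A]$ for some $\phi$. Hence $T$ is of order $n$.
\end{lemma}

\begin{proof}
Let $c(t_0)=2$ be the rightmost point of $c$. The velocity there is vertical and $\operatorname{Re}p_k<2$, so we may normalize $|\psi_k(t_0,p_k)|<\pi$. Expand $(0)*z_1*\dots*z_n$. This expresses $T(c)$ as a sum over all $n$-tuples of corners with winding numbers $e_1,\dots,e_n$. Let $A$ be the set of vertices of such a tuple. Its term can be computed with the $p_k$ and the points on the edges arbitrarily close to $A$. The labels then vary continuously under deformations of $(c;A)$, and so are constant. Now apply Lemma \ref{box}(2), recalling that $I_{n+1}$ is the image of $I'_{n+1}$.
\end{proof}

We turn to the torsion element. Let $\Gamma$ be a curve which starts on its outer edge, spirals inward counterclockwise $N+n$ times, and returns, with curls added to make its Whitney number $m/d+1$. Take small boxes $U_1,\dots,U_n$ on $\Gamma$, met in this order, such that the winding number to the left of $U_k$ is $N+k$. Replace $\Gamma$ by $d$ parallel copies, with the base point on the outermost one at the start of the spiral. Draw each box with the strands running upward.

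We use two tangles of $d$ strands, composed from left to right in the direction of travel. In $\delta$ the leftmost strand crosses all the others and becomes the rightmost. In $K$ each strand makes one small clockwise curl on its right. Then
$$g=\delta^d-1\qquad\text{and}\qquad w=K\delta-\delta K$$
are differences of regularly homotopic tangles. Write $[x_1|\cdots|x_n]$ for the result of inserting $x_k$ in $U_k$, extended multilinearly. Put
$$y_i=[g|\cdots|g|w|g|\cdots|g]\quad(w\text{ in }U_i),\qquad y=y_1+\dots+y_n .$$
In every term the strands are permuted by a $d$-cycle, so it is a single curve, of Whitney number $m$. By Lemma \ref{box}(1) we may regard $y$ as an element of $\G^m_n\subseteq\U^m_n$.

\begin{lemma}\label{dy}
$d\,y=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{box}(1), a factor $\delta$ or $K$ standing after the difference in one box may be slid along $\Gamma$ to stand before the difference in the next box, cyclically. Since $\delta g=g\delta$, a factor $\delta$ can be slid all the way around. So the element $[g|\cdots|\delta^kw\delta^{d-k}|\cdots|g]$, with $w$ in $U_i$, does not depend on $k$. It equals $y_i$, because $\delta^d$ is regularly homotopic to $1$. Now
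$$\sum_{k=0}^{d-1}\delta^kw\delta^{d-k}=K\delta^{d+1}-\delta^dK\delta=K\delta g-gK\delta .$$
Let $B_i=[g|\cdots|K\delta g|\cdots|g]$, with $K\delta g$ in $U_i$. Sliding $K\delta$ to the next box we obtain $d\,y_i=B_i-B_{i+1}$, with indices modulo $n$. Summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{Ty}
For suitable $\xi_i$, the element $T(y)$ has order $d$.
\end{lemma}

\begin{proof}
By Lemmas \ref{Tord} and \ref{box}(2), only tuples with one corner in each box contribute. In $U_k$ the region on the left has winding number $e_k$, and all other regions have smaller winding number. Comparing sums, we see that the $k$th corner must be a corner of the left region of $U_k$, for every $k$. The boundary of this region runs upward, and has one corner for each factor $\delta$ or $K$.

Fix $p_k$ just to the left of $U_k$, and let $q=c(t)$ lie on an edge $\eta$ of the left region of $U_i$, $i\ne k$. The arc from $q$ to $q$ follows $\Gamma$ for $d$ rounds, always passing to the right of $q$ and of $p_k$, and turns by $2\pi m$. By Smale's theorem, all triples $(c,q,p_k)$ arising in this way from the terms of $y$ are joined by paths along which $p_k$ is fixed, $q$ stays in $U_i$, and the velocity at $q$ points upward. So on all of them $\chi$ is given by the same branches of $\arg(q-p_k)$ and $\arg c'$. Hence, up to a constant depending only on $i$ and $k$, $\nu_k$ is the number of full turns of $c-p_k$ minus that of $c'$, between $t_0$ and $t$. For $k=i$ the same is true by definition.

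Thus each curl adds $\bu$ to the label, and each whole round, including its one curl, adds $\bj/d=-\br$. After a factor $\delta$, the leftmost strand is that of the preceding round. We may therefore choose $\xi_i$ so that $\nu(\eta)=\alpha\br+\alpha'\bu$, where $\alpha$ and $\alpha'$ are the numbers of factors $\delta$ and $K$ lying on $\Gamma$ between the base point and $\eta$.

Let $a=(0,\br)\in C_1$, let $z$ be the sum of its $d$ translates by multiples of $\br$, and let $z'$ be the translate of $z$ by $\bu$. Let $D$ be the prism operator
$$D(x_0,\dots,x_k)=\sum_i(-1)^i(x_0,\dots,x_i,x_i+\bu,\dots,x_k+\bu).$$
In $y_i$, the corners in $U_k$ contribute $z$ if $k<i$ and $z'$ if $k>i$. Those in $U_i$ contribute
$$(0,\bu)+(\bu,\bu+\br)-(0,\br)-(\br,\br+\bu)=\pa Da .$$
So $T(y)$ is represented by the chain $\sum_i z^{*(i-1)}*Da*z'^{*(n-i)}$. The sum of its translates by multiples of $\br$ is $D(z^{*n})$, and the same holds for the chain $D(a*z^{*(n-1)})$. As $\bar C_{2n}$ is torsion free, the two chains are equal in $\bar C_{2n}$.

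The chains $(0)*z^{*k}$ and $a*z^{*k}$ define a chain map from the standard periodic resolution of $\la\br\ra=\Z/d$ to its bar complex. So $a*z^{*(n-1)}$ represents a generator of $H_{2n-1}(\Z/d)=\Z/d$. The operator $D$ induces the cross product with a generator of $H_1(\la\bu\ra)$. By the K\"unneth formula, $T(y)$ generates a summand $\Z/d$ of $H_{2n}(\Lambda)$.
\end{proof}

Finally, write $T^{(N)}$ and $y^{(N)}$ to show the dependence on $N$. If $N'<N$, the winding numbers in the boxes of $y^{(N')}$ are too small to contribute, so $T^{(N)}(y^{(N')})=0$. Suppose $\sum a_Ny^{(N)}=0$ with some $a_N$ not divisible by $d$, and take the largest such $N$. By Lemma \ref{dy}, applying $T^{(N)}$ gives $a_NT^{(N)}(y^{(N)})=0$, contradicting Lemma \ref{Ty}. So the $y^{(N)}$ generate $\bigoplus_N\Z/d$, which proves Theorem \ref{torsion}(2).

Projecting $T$ to the summand generated by $T(y)$, we obtain a $\Z/d$ valued order $n$ invariant which is not the reduction of any integer valued order $n$ invariant.

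\section{The circle action}\label{circ}

It remains to prove Theorem \ref{torsion}(3). Fix a prime $\ell\nmid m$, and localize all homology at $\ell$. By Proposition \ref{hom}, the sequence \eqref{ses}, and the filtration by the $I_k$, it suffices to show that $\mu$ is injective for every $n\ge2$. We use Borel's localization method \cite[Chapter III]{D} for the action \eqref{act}, whose stabilizers are now finite.

Let $s$ be a power of $\ell$. A subscript $s$ denotes the set fixed by the subgroup $G_s$ of order $s$ of the circle. This subgroup acts faithfully on the plane by rotations. For $s>1$, the set $Y_s$ is empty unless $n=sn'+\varepsilon$ with $\varepsilon\in\{0,1\}$. In that case $P$ consists of $n'\ge1$ free orbits, together with the origin if $\varepsilon=1$. For $s=1$ take $n'=n$ and $\varepsilon=0$. Put $q_s=3n'+\varepsilon$, and let $Q_s$ be the pair $(Y_s,Y_s-L_s)$, with coefficients in the restriction of $\OO$.

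\begin{lemma}\label{two}
$H_j(Q_s)=0$ unless $j=q_s$ or $j=q_s+1$, and $H_{q_s+1}(Q_s)$ is torsion free.
\end{lemma}

\begin{proof}
For $s=1$ this is Proposition \ref{hom} and \eqref{top}. Let $s>1$. A symmetric curve through the origin is unstable there, as it has at least three branches or two tangent ones. Passing through the origin has codimension 1, and instability along a free orbit has codimension 3. So $Z_s$ has codimension $q_s$ in $X_s$, and the proof of Proposition \ref{hom} gives the vanishing below $q_s$.

The origin, if it is in $P$, is free or off. So if $u,a,b$ count the other orbits, a stratum of $L_s$ has codimension at most $q_s-3u-2a-b$. As in \eqref{top}, it suffices to see that its components are aspherical of cohomological dimension at most $u+a+1$. We follow Section \ref{str}.

Without passages, the stratum fibers over a configuration space of $n'$ points in $(\R^2-0)/G_s$. The fiber is weakly equivalent to a space of symmetric loops in a punctured plane, whose components are again aspherical with free fundamental groups.

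With passages, the fiber over the manifold of symmetric records is a product over orbits of arcs. Forgetting $u+a$ orbits has as fiber a configuration space of $u+a$ points in an open surface. Along a loop with zero shift, the simple and double points trace a trivial braid, by Section \ref{str}. By \cite[Theorem 0.2]{BDM}, the inclusion of the space of $G_s$-symmetric configurations of $sk$ points in the space of all configurations of $sk$ points in the plane is injective on $\pi_1$. So the braid is also trivial as a symmetric braid. Given the points and passages, the remaining records form a space with contractible components. Hence the shift again embeds the image of the fundamental group in $\Z$.
\end{proof}

A generator of $G_s$ acts on $\OO$ over $Y_s$ by the sign of its permutation of $P$, which is $(-1)^{n'(s-1)}=(-1)^{q_1-q_s}$. Call $s$ \emph{admissible} if $Y_s\neq\emptyset$ and $q_s\equiv q_1\pmod 2$. For such $s$ the circle $T_s=S^1/G_s$ acts on $Q_s$ and on its coefficients.

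\begin{lemma}\label{loc}
For admissible $s$, the inclusion induces isomorphisms $H^{T_s}_j(Q_{s\ell})\to H^{T_s}_j(Q_s)$ of Borel equivariant homology for all large $j$.
\end{lemma}

\begin{proof}
We first find, for each stratum $\sigma$ of $L$, a finite dimensional $S^1$-manifold $\bar\sigma$, connected to $\sigma$ by equivariant maps which are weak equivalences on the fixed sets of all subgroups.

If there are passages, use \eqref{cover}. A finite subgroup fixing a record permutes the exterior arcs freely. So its fixed set in an invariant component of the fiber is a product over orbits of arcs, and is weakly contractible.

If there are no passages, Smale's theorem, applied on a fundamental interval of each subgroup, lets us replace $(c,\theta)$ by a continuous loop in the complement of the off points. Give this complement the metric $e^{\varphi}|dz|$, where $\varphi=|z|^2+\sum_{p\text{ off}}|z-p|^{-2}$. It is complete, negatively curved and natural under rotations. Loops of bounded length which are noncontractible, or symmetric under a nontrivial rotation, stay in a compact set. A component of a space of symmetric loops corresponds to a lift of the rotation (possibly the trivial one) to the universal cover. This lift is therefore the identity, or has a unique fixed point or a unique axis. In each case the geodesic loops in the component, constants included, form a weakly equivalent subspace. The nonconstant closed geodesics are nondegenerate, so they vary smoothly with $P$. Let $\bar\sigma$ consist of the configurations together with a geodesic loop.

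By the equivariant Whitehead theorem we get an equivariant map $\bar\sigma\to\sigma$ which is a weak equivalence on all fixed sets. The circle acts on $Y$ by isometries, so $\sigma$ has an invariant tubular neighborhood. By \eqref{les} and excision, it suffices to prove the lemma with $(Y,Y-L)$ replaced by the disc and sphere bundles of the normal bundle of $\sigma$, pulled back to $\bar\sigma$. This pair is equivalent to a finite dimensional $S^1$-complex. An equivariant $k$-cell fixed by $G_s$ and not by $G_{s\ell}$ has stabilizer in $T_s$ of finite order prime to $\ell$, and so contributes only in degree $k$.
\end{proof}

For admissible $s$, let $B_s:H_{q_s}(Q_s)\to H_{q_s+1}(Q_s)$ be the operator which sweeps a cycle along the orbits of $T_s$. By Lemma \ref{two}, the spectral sequence of the Borel construction has two rows, and its differential is $\pm B_s$. So for large $j$,
\begin{equation}\label{per}
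H^{T_s}_j(Q_s)\cong\begin{cases}\ker B_s&\text{if }j\equiv q_s\pmod2,\\ \operatorname{coker}B_s&\text{otherwise.}\end{cases}
\end{equation}
The same computation applies to the action of $T_s$ on $Q_{s\ell}$.

We claim that $B_s$ is injective for every admissible $s$, and argue by descending induction. By Lemma \ref{loc} and \eqref{per}, we must show that $H^{T_s}_j(Q_{s\ell})=0$ for large $j\equiv q_s\pmod 2$. This is clear if $Y_{s\ell}$ is empty, as it is when $s\ell>n$. Otherwise there are two cases.
\begin{itemize}
\item If $s\ell$ is admissible, then $T_s$ acts on $Q_{s\ell}$ through the $\ell$-fold covering $T_s\to T_{s\ell}$, and the group is $\ker(\ell B_{s\ell})$. It vanishes, since $B_{s\ell}$ is injective with torsion free target.
\item If not, then $j\equiv q_{s\ell}+1$, and the group is a quotient of $H_{q_{s\ell}+1}(Q_{s\ell})$. A generator of $G_{s\ell}$ acts on the latter as $-1$, through the coefficients. It also acts as the identity, since the circle is connected. Being torsion free, $H_{q_{s\ell}+1}(Q_{s\ell})$ vanishes.
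\end{itemize}

In particular $B_1:H_{3n}\la L\ra\to H_{3n+1}\la L\ra$ is injective. By \eqref{les}, $\ker\mu$ is the image of $H_{3n}\la L-L^0\ra$. The set $L-L^0$ is invariant, and $H_{3n+1}\la L-L^0\ra=0$ by \eqref{top}. So $B_1$ vanishes on $\ker\mu$, and therefore $\ker\mu=0$. This completes the proof of Theorem \ref{torsion}.

\end{document}
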